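\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\s}[2]{S_{#1\to #2}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}

\title{Short Proofs for Multilevel Diversity Coding with Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multilevel diversity coding with regeneration, the $k$-th message must be readable from any $k$ of $n$ storage nodes, and any node must be exactly repairable from the others. Tian and Liu found the minimum storage point of this problem for every $n$, and the entire storage vs.\ repair-bandwidth tradeoff for $n=4$. Their four-node converse rests on computer-generated tables. We give short proofs of both theorems at full strength. For the minimum storage point, we split the storage and the bandwidth of an arbitrary code into one share per message, and show that each share obeys two cut-set bounds. For four nodes, all six outer bounds follow from two chain-rule expansions and three elementary inequalities. These involve only two auxiliary quantities, which measure how much of the last message is hidden from a pair of nodes.
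\end{abstract}

\section{Introduction}

A storage system seldom owes the same protection to everything it holds. Symmetrical multilevel diversity coding \cite{RYH,YZ} models this by ranking the messages, so that any $k$ of the $n$ nodes must reveal the first $k$ of them. The system must also replace the nodes that fail. Regenerating codes \cite{Dimakis} describe the cost of doing so as a tradeoff between the amount $\alpha$ stored on a node and the amount $\beta$ that each helper sends to a replacement.

Tian and Liu \cite{TL} imposed both requirements at once, with exact repair from the $n-1$ surviving nodes, and named the problem multilevel diversity coding with regeneration (MLD-R). They proved two main theorems. The first says that, for every $n$, coding the messages separately is optimal at the point of minimum storage. The second determines the whole tradeoff region for $n=4$, where mixing the messages can do strictly better.

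The proofs in \cite{TL} are laborious. The first theorem is obtained by an induction built on a recursive lemma. The second has six outer bounds, and four of them are certified by computer-generated tables with about sixty rows in all; achievability is then checked at fifteen intersection points. Shao, Liu and Tian \cite{SLT} later treated the minimum bandwidth point for every $n$ by means of exchange lemmas, which gives an analytic proof of one of the four tabulated bounds. We know of no proof of the other three apart from the tables. More is known for a single message. The four-node region was found by computer in \cite{Tian433} and derived by hand in \cite{SSK,Duursma}, and Tian \cite{Tian26} has recently settled the case in which $n-1$ nodes recover the message, for every $n$. Since mixing helps, however, the multilevel region cannot be obtained by adding up single-message bounds.

In this work we reprove both theorems. For the first, we divide $(\alpha,\beta)$ into shares $(\alpha_k,\beta_k)$ that satisfy two of the cut-set bounds which a separate code for the $k$-th message would satisfy. The theorem is then a sum over $k$. For the second, let $u$ be the uncertainty about the third message $M_3$ given two nodes, and let $v$ be its uncertainty given one node and the repair download of another. Listing helper symbols in two suitable orders shows that both $3u+2v$ and $2u+4v$ are at most $H(M_3)$. Three short inequalities relate $u$ and $v$ to the storage and the bandwidth, and all six bounds follow by addition. Achievability is proved by following one polygonal curve.

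Several ingredients are borrowed. Removing the messages one at a time with Han's inequality \cite{Han} is the method of \cite{RYH}, and our proof of the first theorem is a shorter arrangement of the estimates used in \cite{TL}. The chain-rule device behind Lemma~\ref{lem:orders} is that of Duursma \cite[Proposition~3.1]{Duursma}. Bounding the mutual information of two nodes by that of the symbols they exchange is a known step; see, for example, \cite{YLSY}. We arrived at the inequality $2u+4v\le H(M_3)$ and at \eqref{eq:III} below by studying groups of rows in the tables of \cite{TL}, although no row is assumed here. All the codes are known. Our contribution is the decomposition into shares, and the reduction of the entire four-node converse to $u$ and $v$.

Section~\ref{sec:pre} sets up the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:msp} and \ref{sec:four} prove the two main theorems, independently of each other, and Section~\ref{sec:end} concludes. The Appendix derives the two remaining results of \cite{TL}.

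\section{Problem Formulation and Preliminaries}\label{sec:pre}

\subsection{Problem Formulation}

Fix $n\ge2$ and put $d=n-1$. The messages $M_1,\ldots,M_d$ are independent and uniform on finite sets, and $B_k=H(M_k)$. We write $X_1^k$ for $(X_1,\ldots,X_k)$, which is empty when $k=0$.

\begin{definition}
An MLD-R code with rate vector $(\alpha,\beta;B_1,\ldots,B_d)$ consists of node contents $W_1,\ldots,W_n$ and helper symbols $\s{i}{j}$, $i\ne j$. Each $W_i$ is a function of the messages with at most $2^\alpha$ values, and each $\s{i}{j}$ is a function of $W_i$ with at most $2^\beta$ values. It is required that
\begin{itemize}
\item[1)] for $1\le k\le d$, the contents of any $k$ nodes determine $M_1^k$;
\item[2)] for every $j$, the repair download $R_j=(\s{i}{j})_{i\ne j}$ determines $W_j$.
\end{itemize}
\end{definition}

\begin{definition}
Divide each rate vector by $\sum_kB_k$, and let $\cR_n$ be the closure of the set of vectors so obtained. For fixed message rates with sum $1$, the tradeoff region $\cR_n(B_1,\ldots,B_d)$ is the set of pairs $(\alpha,\beta)$ with $(\alpha,\beta;B_1,\ldots,B_d)\in\cR_n$.
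\end{definition}

All our bounds are linear and homogeneous. It therefore suffices to prove them for codes, and we use the same letters for normalized and unnormalized rates. Running independent codes side by side adds their rate vectors. By rational approximation, $\cR_n$ thus contains every nonnegative combination of rate vectors whose message rates sum to $1$. In particular, each tradeoff region is convex, and it is closed under increasing $\alpha$ or $\beta$. Allowing only combinations of codes that carry a single message, and taking the closure, gives the \emph{separate-coding region} $\hat\cR_n(B_1,\ldots,B_d)$.

\subsection{Symmetry and Conditioning}

As in \cite{Tian433,TL}, outer bounds need only be proved for \emph{symmetric} codes, in which the joint entropy of any collection of messages, node contents and helper symbols is unchanged by relabeling the nodes. Indeed, run $n!$ independent copies of a given code side by side, one for each labeling of the nodes. The result is symmetric, and its rate vector is $n!$ times the original one.

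We write $H_k$ and $I_k$ for entropy and mutual information conditioned on $M_1^k$, so that $H_0=H$. Because the messages are independent,
\begin{equation}\label{eq:peel}
H_{k-1}(X)=B_k+H_k(X)\qquad\text{whenever $X$ determines $M_k$.}
\end{equation}

\section{Main Results}\label{sec:main}

The statements in this section are those of \cite{TL}, with the same numbering. The first holds for any number of nodes.

\begin{theorem}\label{thm:msp}
Every $(\alpha,\beta)\in\cR_n(B_1,\ldots,B_d)$ satisfies
\begin{equation}\label{eq:msp}
\alpha\ge\sum_{k=1}^{n-1}\frac{B_k}{k}\qquad\text{and}\qquad
(n-2)\alpha+\beta\ge\sum_{k=1}^{n-1}\frac{(n-2)(n-k)+1}{k(n-k)}B_k .
\end{equation}
The minimum storage point of the region is
\begin{equation}\label{eq:point}
(\alpha,\beta)=\left(\sum_{k=1}^{n-1}\frac{B_k}{k},\ \sum_{k=1}^{n-1}\frac{B_k}{k(n-k)}\right),
\end{equation}
and separate coding attains it.
\end{theorem}

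With three nodes, separate coding is optimal everywhere.

\begin{theorem}\label{thm:three}
$\cR_3(B_1,B_2)=\hat\cR_3(B_1,B_2)$.
\end{theorem}

The central result is the four-node region.

\begin{theorem}\label{thm:four}
A pair $(\alpha,\beta)$ lies in $\cR_4(B_1,B_2,B_3)$ if and only if
\begin{align}
\alpha&\ge B_1+\tfrac12B_2+\tfrac13B_3,\tag{T1}\\
2\alpha+\beta&\ge\tfrac73B_1+\tfrac54B_2+B_3,\tag{T2}\\
\alpha+\beta&\ge\tfrac43B_1+\tfrac34B_2+\tfrac58B_3,\tag{T3}\\
2\alpha+3\beta&\ge3B_1+\tfrac53B_2+\tfrac32B_3,\tag{T4}\\
\alpha+2\beta&\ge\tfrac53B_1+B_2+\tfrac56B_3,\tag{T5}\\
\beta&\ge\tfrac13B_1+\tfrac15B_2+\tfrac16B_3.\tag{T6}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:mix}
$\cR_4(B_1,B_2,B_3)$ is strictly larger than $\hat\cR_4(B_1,B_2,B_3)$ exactly when $B_2B_3>0$.
\end{corollary}

The only coding result we quote without proof is the existence of minimum storage regenerating codes, which gives the attainability of \eqref{eq:point}. The proof of Theorem~\ref{thm:four} does not use it.

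\section{The Minimum Storage Point: Proof of Theorem \ref{thm:msp}}\label{sec:msp}

We begin with two instances of Han's inequality.

\begin{lemma}\label{lem:han}
In a symmetric code, for $0\le\ell\le d$ and $1\le k\le d$,
\begin{align}
H_\ell(W_1^{k-1})&\ge\frac{k-1}{k}\,H_\ell(W_1^k),\label{eq:hanW}\\
H_\ell(R_n\mid W_1^k)&\le\frac{n-k-1}{n-k}\,H_\ell(R_n\mid W_1^{k-1}).\label{eq:hanR}
\end{align}
\end{lemma}

\begin{proof}
We have $H_\ell(W_{i+1}\mid W_1^i)\le H_\ell(W_{i+1}\mid W_2^i)=H_\ell(W_i\mid W_1^{i-1})$. So the last of the $k$ chain-rule terms of $H_\ell(W_1^k)$ is at most their average, which is \eqref{eq:hanW}.

Given $W_1^{k-1}$, only the $n-k$ symbols $\s{k}{n},\ldots,\s{n-1}{n}$ of $R_n$ can be unknown, and they have equal conditional entropies. Hence $H_\ell(\s{k}{n}\mid W_1^{k-1})\ge H_\ell(R_n\mid W_1^{k-1})/(n-k)$. Since $\s{k}{n}$ is a function of $W_k$ and is part of $R_n$,
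\[
H_\ell(R_n\mid W_1^k)\le H_\ell(R_n\mid W_1^{k-1})-H_\ell(\s{k}{n}\mid W_1^{k-1}),
\]
and \eqref{eq:hanR} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:msp}]
Take a symmetric code. Put $a_0=\alpha$, $b_0=\beta$, and
\[
a_k=\frac{H_k(W_1^k)}{k},\qquad b_k=\frac{H_k(R_n\mid W_1^{k-1})}{n-k},\qquad 1\le k\le d .
\]
These measure the storage and the bandwidth still in use once $M_1^k$ is known. The shares of $M_k$ are $\alpha_k=a_{k-1}-a_k$ and $\beta_k=b_{k-1}-b_k$. The sums telescope, so $\sum_k\alpha_k\le\alpha$ and $\sum_k\beta_k\le\beta$.

We have $H_{k-1}(W_1^k)\le ka_{k-1}$ and $H_{k-1}(R_n\mid W_1^{k-1})\le(n-k)b_{k-1}$. For $k=1$ these are the rate constraints, and for $k\ge2$ they follow from Lemma~\ref{lem:han}. Each of $W_1^k$ and $(W_1^{k-1},R_n)$ determines $k$ nodes, and hence $M_k$. By \eqref{eq:peel}, and by \eqref{eq:hanW} in the last step,
\begin{align*}
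ka_{k-1}&\ge H_{k-1}(W_1^k)=B_k+ka_k,\\
(k-1)a_{k-1}+(n-k)b_{k-1}&\ge H_{k-1}(W_1^{k-1},R_n)\\
&=B_k+H_k(W_1^{k-1})+(n-k)b_k\ge B_k+(k-1)a_k+(n-k)b_k .
\end{align*}
In other words, the shares obey the two cut-set bounds
\begin{equation}\label{eq:shares}
k\alpha_k\ge B_k,\qquad (k-1)\alpha_k+(n-k)\beta_k\ge B_k .
\end{equation}
Since $\frac{k-1}{n-k}\le n-2$, they imply
\[
(n-2)\alpha_k+\beta_k\ge\frac{B_k}{n-k}+\left(n-2-\frac{k-1}{n-k}\right)\frac{B_k}{k}
=\frac{(n-2)(n-k)+1}{k(n-k)}B_k .
\]
Summing this bound, and the bound $\alpha_k\ge B_k/k$, over $k$ gives \eqref{eq:msp}.

The point \eqref{eq:point} makes both bounds in \eqref{eq:msp} equalities. So no point of the region has smaller $\alpha$, and none with the same $\alpha$ has smaller $\beta$. Finally, for each $1\le k\le n-1$ there is a code carrying only $M_k$, with exact repair from $n-1$ helpers, for which $\alpha=B_k/k$ and $\beta=B_k/(k(n-k))$ \cite{YeBarg}; an earlier asymptotic construction is in \cite{Cadambe}. Combining these codes attains \eqref{eq:point}.
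\end{proof}

\section{The Four-Node Tradeoff Region: Proof of Theorem \ref{thm:four}}\label{sec:four}

\subsection{Seven Codes}

We use the rate vectors in Table~\ref{tab:codes}. Its last column is checked by substitution.

\begin{table}[ht]
\centering
\caption{Rate vectors, and the bounds that they meet with equality.}\label{tab:codes}
\smallskip
\begin{tabular}{|c|c|l|}
\hline
&$(\alpha,\beta;B_1,B_2,B_3)$&equality in\\\hline
$c_1$&$(3,1;3,0,0)$&all of (T1)--(T6)\\
$c_2$&$(2,1;0,4,0)$&(T1), (T2), (T3), (T5)\\
$c_3$&$(3,1;0,5,0)$&(T5), (T6)\\
$c_4$&$(1,1;0,0,3)$&(T1), (T2)\\
$c_5$&$(3,2;0,0,8)$&(T2), (T3), (T4)\\
$c_6$&$(3,1;0,0,6)$&(T4), (T5), (T6)\\
$c_7$&$(4,2;0,3,6)$&(T3), (T4), (T5)\\\hline
\end{tabular}
\end{table}

The codes are as follows, where an \emph{edge} means one of the six pairs of nodes.
\begin{itemize}
\item $c_1$: Every node stores the same three bits, and each helper sends a different one.

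\item $c_2$ (as presented in \cite{Duursma}): The nodes store the pairs of bits $(x,z+t)$, $(y,t+x)$, $(z,x+y)$ and $(t,y+z)$. Node 1 together with node 2 or node 3 gives all four bits, and node 1 is repaired from $y$, $x+y$ and $t+y+z$. The other cases follow by cyclic symmetry.

\item $c_3$ and $c_6$ \cite{SRKR}: Put one bit on each edge and store it at both ends. A helper sends the bit it shares with the failed node. Three nodes see all six bits, which gives $c_6$. Two nodes see five, so requiring the six bits to have even parity gives $c_3$.

\item $c_4$ and $c_5$ \cite{Layered}: For $c_4$, spread one even-parity word over the four nodes, one bit per node. For $c_5$, spread an independent even-parity word of length three over each of the four triples of nodes. Any three nodes miss at most one bit of each word. A helper sends its bit of every word that it shares with the failed node.

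\item $c_7$ (the mixing code of \cite{TL}): Rates are counted in symbols of $\mathrm{GF}(16)$. Encode the three symbols of $M_2$ with a $[10,3]$ Reed--Solomon code, obtaining a symbol $z_i$ for each node and a symbol $z_e$ for each edge. Let $M_3$ consist of one symbol $y_e$ per edge. Node $i$ stores $z_i$. One end of each edge $e$ stores $y_e$, and the other stores $y_e+z_e$. Two nodes $i,j$ obtain $z_i,z_j,z_{\{i,j\}}$, and hence $M_2$. Three nodes therefore know every $z_e$ and touch every edge, so they obtain $M_3$. To repair node $j$, helper $i$ sends $z_i$ and its symbol for the edge $\{i,j\}$. The three symbols $z_i$ give $M_2$, and the other three then give the $y_e$ on the edges at $j$.
\end{itemize}

\subsection{Forward Proof of Theorem \ref{thm:four}}\label{sec:forward}

Fix $(B_1,B_2,B_3)$ and let $m=\min(B_2/3,B_3/6)$. We form five achievable pairs $P_1,\ldots,P_5$. In each, $M_1$ is carried by $c_1$, the vector $c_7$ has the weight shown, and what is left of $M_2$ and $M_3$ is carried by the codes shown.
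\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
&$P_1$&$P_2$&$P_3$&$P_4$&$P_5$\\\hline
weight of $c_7$&$0$&$0$&$m$&$m$&$0$\\
rest of $M_2$&$c_2$&$c_2$&$c_2$&$c_2$&$c_3$\\
rest of $M_3$&$c_4$&$c_5$&$c_5$&$c_6$&$c_6$\\\hline
equality in&(T1), (T2)&(T2), (T3)&(T3)&(T5)&(T5), (T6)\\\hline
\end{tabular}
\end{center}
The last row is read from Table~\ref{tab:codes}. If $m=B_2/3$, then $c_2$ has weight zero in $P_3$ and $P_4$, so both also give equality in (T4). Otherwise $m=B_3/6$, and $P_3=P_4$.

Let $\Gamma$ be the curve that comes down the vertical ray above $P_1$, follows the segments $P_1P_2,\ldots,P_4P_5$, and leaves along the horizontal ray to the right of $P_5$. Every point of $\Gamma$ is achievable and gives equality in at least one of (T1)--(T6). Along $\Gamma$, the difference $\alpha-\beta$ runs continuously from $-\infty$ to $+\infty$. Hence any pair satisfying (T1)--(T6) can be written as $Q+(t,t)$ with $Q\in\Gamma$ and $t$ real. The bound that is an equality at $Q$ forces $t\ge0$, so the pair is achievable.\qed

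\subsection{Converse Proof of Theorem \ref{thm:four}}

Take a symmetric code with $n=4$, and define
\[
a=H_1(W_1),\qquad b=\tfrac13H_1(R_1),\qquad
u=H(M_3\mid W_1,W_2),\qquad v=H(M_3\mid W_1,R_2).
\]
Since $R_j$ determines $W_j$, we have $a\le3b$ and $0\le v\le u$. Both $W_1$ and $R_1$ determine $M_1$, so \eqref{eq:peel} gives
\begin{equation}\label{eq:ab}
a\le\alpha-B_1,\qquad b\le\beta-\tfrac13B_1 .
\end{equation}

The proof rests on one observation: two nodes, together with one symbol passed between the other two, determine everything. To use it, let $\{i,j,k,l\}=\{1,2,3,4\}$ and let $X$ be $(W_i,W_j)$ or $(W_i,R_j)$. Then $X$ determines $M_1^2$, $\s{i}{l}$ and $\s{j}{l}$. Adding $\s{k}{l}$ yields a third node $W_l$, and hence $M_3$. Thus, for any $Y$ that is a function of $X$,
\begin{equation}\label{eq:witness}
H_2(\s{k}{l}\mid Y)\ge H(\s{k}{l}\mid X)\ge H(M_3\mid X)=
\begin{cases}u,&X=(W_i,W_j),\\ v,&X=(W_i,R_j).\end{cases}
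\end{equation}
We call $X$ a \emph{witness} for $\s{k}{l}$. Note that $(W_i,W_j)$ determines every symbol sent by $i$ or $j$, and that $(W_i,R_j)$ also determines every symbol sent to $j$.

\begin{lemma}\label{lem:orders}
$3u+2v\le B_3$ and $2u+4v\le B_3$.
\end{lemma}

\begin{proof}
In each of the two lists below, every witness determines all the symbols in the columns to its left.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|cccccc}
\text{symbol}&\s21&\s31&\s41&\s32&\s42&\\
\text{witness}&(W_3,W_4)&(W_2,W_4)&(W_2,W_3)&(W_4,R_1)&(W_3,R_1)&\\
\text{bound}&u&u&u&v&v&\\\hline
\text{symbol}&\s12&\s23&\s24&\s31&\s41&\s34\\
\text{witness}&(W_3,W_4)&(W_1,W_4)&(W_1,R_3)&(W_4,R_2)&(W_3,R_2)&(W_2,R_1)\\
\text{bound}&u&u&v&v&v&v
\end{array}
\]
The symbols are functions of the messages, so the joint entropy of either list given $M_1^2$ is at most $B_3$. Expand this entropy from left to right by the chain rule, and apply \eqref{eq:witness} to each term.
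\end{proof}

\begin{lemma}\label{lem:cuts}
With $B=B_2+B_3$,
\begin{align}
2a&\ge B-u,\label{eq:I}\\
a+2b&\ge B-v,\label{eq:II}\\
2a+b&\ge B-u+2v.\label{eq:III}
\end{align}
\end{lemma}

\begin{proof}
The pairs $(W_1,W_2)$ and $(W_1,R_2)$ are functions of the messages and determine $M_1^2$. Hence $H_1(W_1,W_2)=B-u$ and $H_1(W_1,R_2)=B-v$. The first identity gives
\begin{equation}\label{eq:mutual}
2a-(B-u)=I_1(W_1;W_2),
\end{equation}
which proves \eqref{eq:I}. By subadditivity and symmetry, $H_1(\s{i}{j})\ge b$ for all $i\ne j$. The second identity therefore gives \eqref{eq:II}:
\[
B-v=a+H_1(R_2\mid W_1)\le a+H_1(R_2\mid\s12)=a+3b-H_1(\s12)\le a+2b .
\]
For \eqref{eq:III}, note that $R_1$ determines $\s12$, $\s21$, $\s31$ and $\s41$. Expand in this order, and apply \eqref{eq:witness} to the last two symbols with the witnesses $(W_4,R_2)$ and $(W_3,R_2)$:
\begin{align*}
3b&\ge H_1(\s12,\s21)+H_2(\s31\mid\s12,\s21)+H_2(\s41\mid\s12,\s21,\s31)\\
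&\ge H_1(\s12,\s21)+2v .
\end{align*}
Consequently $I_1(W_1;W_2)\ge I_1(\s12;\s21)\ge2b-(3b-2v)=2v-b$. By \eqref{eq:mutual}, this is \eqref{eq:III}.
\end{proof}

It remains to add up. Lemma~\ref{lem:cuts} gives
\begin{align*}
6a&\ge3B-3u&&\text{from }3\times\eqref{eq:I},\\
8a+4b&\ge5B-(3u+2v)&&\text{from }3\times\eqref{eq:I}+2\times\eqref{eq:II},\\
8a+8b&\ge6B-(2u+4v)&&\text{from }2\times\eqref{eq:I}+4\times\eqref{eq:II},\\
12a+18b&\ge10B-(2u+4v)&&\text{from }8\times\eqref{eq:II}+2\times\eqref{eq:III},\\
6a+12b&\ge6B-6v&&\text{from }6\times\eqref{eq:II},\\
30b&\ge6B-6v&&\text{from the previous line and }a\le3b .
\end{align*}
By Lemma~\ref{lem:orders} and $0\le v\le u$, the quantity subtracted on each line is at most $B_3$. Replace it by $B_3$, substitute \eqref{eq:ab} and $B=B_2+B_3$, and divide the six lines by $6,4,8,6,6,30$ respectively. The results are (T1)--(T6).\qed

\section{Concluding Remarks}\label{sec:end}

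The six four-node bounds have a common form. Once $M_1$ is removed, each is an estimate of storage and bandwidth that falls short of a multiple of $B_2+B_3$ by a combination of $u$ and $v$, and the chain rule shows that the shortfall is at most $B_3$. Five of them need only the ordinary cut-set estimates \eqref{eq:I} and \eqref{eq:II}. The bound (T4) also uses the overlap between two nodes, through \eqref{eq:III}. Taking $B_1=B_2=0$ recovers the single-message region of \cite{Tian433}.

The observation \eqref{eq:witness} has an analogue for every $n$, with $n-2$ nodes in place of two. We have not determined whether it leads to tight bounds for $n\ge5$.

\section*{Appendix: Proofs of Theorem \ref{thm:three} and Corollary \ref{cor:mix}}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Theorem~\ref{thm:msp} gives $\alpha\ge B_1+\frac12B_2$ and $\alpha+\beta\ge\frac32B_1+B_2$. For a symmetric code, put $b=\frac12H_1(R_1)$, so that $b\le\beta-\frac12B_1$ by \eqref{eq:peel}. The pair $(R_1,R_3)$ determines $M_2$, so \eqref{eq:hanR} yields $B_2\le H_1(R_1)+H_1(R_3\mid W_1)\le3b$. This gives a third bound, $\beta\ge\frac12B_1+\frac13B_2$.

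Replication has rate vector $(2,1;2,0)$ and meets all three bounds with equality. An even-parity word gives $(1,1;0,2)$, which meets the first two. One bit on each edge of a triangle gives $(2,1;0,3)$, which meets the last two. Combining replication with each of the other two codes gives two separate-coding points. The argument of Section~\ref{sec:forward}, applied to the curve through these points, shows that separate coding attains every pair satisfying the three bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
If $B_2B_3=0$, then $m=0$, and Section~\ref{sec:forward} uses only separate coding. Suppose now that $B_2B_3>0$. Every code with a single message satisfies
\[
4\alpha+6\beta\ge6B_1+\tfrac72B_2+3B_3 .
\]
This follows from (T4) if the message is $M_1$ or $M_3$, and from $(\mathrm{T1})+3\times(\mathrm{T5})$ if it is $M_2$. The inequality therefore holds throughout $\hat\cR_4(B_1,B_2,B_3)$. The vectors $c_1,c_2,c_5$ meet it with equality, while $c_7$ violates it by $\frac12$. Hence the achievable point $P_3$ violates it by $m/2>0$.
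\end{proof}

\end{document}
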